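\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\GM}{{\mathbb G}}
\newcommand{\EE}{{\bf E}}
\newcommand{\Bb}{{\cal B}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Ff}{{\cal F}}
\newcommand{\Gg}{{\cal G}}
\newcommand{\Ll}{{\cal L}}
\newcommand{\Oo}{{\cal O}}
\newcommand{\Pp}{{\cal P}}
\newcommand{\Rr}{{\cal R}}
\newcommand{\Ss}{{\cal S}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\Xx}{{\cal X}}
\newcommand{\kk}{{\mathfrak k}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\one}{{\bf 1}}
\newcommand{\vt}{\vartheta}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{The Lyapunov spectrum of disordered wires\\ in the crossover between universality classes}
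\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A magnetic field doubles the localization length of a thick disordered wire. We determine the function that describes this doubling. For the isotropic model of a wire with partially broken time-reversal symmetry, all Lyapunov exponents are calculated in closed form, for any number of channels and any strength of the symmetry breaking. For many channels the localization length increases by the factor $1+\coth X-1/X$, where $X$ is proportional to the field. The same formula covers the passage from the symplectic to the unitary class, where the localization length is not monotone if the number of channels is even. The random phase property is not available in the crossover. It is replaced by an exact scaling property of the averages of a ratio of two determinants. The crossover formulas are also derived for a weakly disordered Anderson model on a tube threaded by a magnetic flux, when forward scattering dominates.
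\end{abstract}

\section{Introduction}

The transfer matrices of a disordered wire with $L$ channels have $L$ non-negative Lyapunov exponents $\gamma_1\geq\ldots\geq\gamma_L$, and $\xi=1/\gamma_L$ is the localization length. These numbers are well understood when the wire belongs to one of the orthogonal, unitary and symplectic classes and the disorder mixes the channels isotropically. The Lyapunov spectrum is then equidistant, and for large $L$ the localization length in the unitary class is twice that in the orthogonal class \cite{Dor,EL,MPK,PSSD,Ben}. R\"omer and Schulz-Baldes \cite{RS} traced both facts back to a random phase property (RPP), which states that the isotropic frames carried along by the transfer matrices are distributed according to a Haar measure. The RPP was proved for the weakly disordered Wegner orbital model in \cite{SS1}, and its consequences in all ten symmetry classes were worked out in \cite{LSS}.

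A magnetic field, however, is switched on continuously, and in experiments the doubling is seen as a curve \cite{KGB}. This curve has been studied since the early nineties. Bouchaud \cite{Bou} gave a heuristic description, and Lerner and Imry \cite{LI} obtained an interpolation from scaling theory. Kolesnikov and Efetov \cite{KE} argued that averaged wave functions decay on two scales in a weak field, while the simulations of Schomerus and Beenakker \cite{SB} showed a single decay length varying gradually with the field. Kettemann and Mazzarello \cite{KM} extracted a crossover curve from the autocorrelation of spectral determinants, a quantity different from the Lyapunov exponent. The recent exact solutions of multi-channel white noise models concern pure classes. Among them are Fyodorov's density of states \cite{Fyo} and Grabsch's formula for the full Lyapunov spectrum in the unitary class \cite{Gra}. To our knowledge the dependence of $\gamma_L$ on the symmetry breaking has not been calculated, even at the level of rigor of theoretical physics.

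The difficulty is that the usual tools are lost between two classes. The transmission eigenvalues no longer form a Markov process, so there is no Dorokhov-Mello-Pereyra-Kumar equation, and the invariant measure on the frames is no longer a Haar measure. We do not determine this measure. Instead we exhibit a two-parameter family of ratios of determinants whose averages in the crossover are obtained from their Haar averages by rescaling the two parameters (Theorem~\ref{theo-scaling}). This family suffices to calculate the whole Lyapunov spectrum (Theorem~\ref{theo-lyap}).

Let us describe the outcome for the localization length. The model, defined in Section~\ref{sec-action}, is the isotropic Brownian motion of transfer matrices with an additional noise that breaks time reversal. Suppose first that the unperturbed wire is in the orthogonal class and that the additional noise scatters forward, as a vector potential does. Write $\sinh^2 r$ for the ratio of its variance to that of the backscattering. Then, for every $L$,
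\begin{equation}
\label{eq-brillouin}
\frac{\xi(r)}{\xi(0)}\;=\;1+\frac{L\coth (Lr)-\coth r}{L+\tanh r}\;.
\end{equation}
With $X=Lr$ this gives, uniformly in $r$,
\begin{equation}
\label{eq-langevin}
\frac{\xi(r)}{\xi(0)}\;=\;1+\coth X-\frac1X+\Oo(L^{-1})\;.
\end{equation}
Thus the doubling is described by the Langevin function. In particular $\xi$ increases strictly with the field. Since $X$ is proportional to the modulus of the field and $\coth X-1/X\sim X/3$, the localization length has a cusp at zero field. The other small exponents are ratios of Bessel functions, and they are not equidistant (Theorem~\ref{theo-thick}).

If the unperturbed wire is in the symplectic class, the limit for large $L$ depends on the parity of $L$. With $\xi_{\rm u}$ denoting the value in the unitary class,
\begin{equation}
\label{eq-sympl}
\frac{\xi}{\xi_{\rm u}}\;\to\;\frac12+\frac{X+1}{2X}\,\tanh X\quad (L\mbox{ even})\,,
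\qquad
\frac{\xi}{\xi_{\rm u}}\;\to\;\frac12+\frac{X+1}{2X}\,\coth X\quad (L\mbox{ odd})\,.
\end{equation}
The first function equals $1$ at $X=0$ and at $X=\infty$. This is the known statement that a strong field leaves $\xi$ unchanged in the presence of strong spin-orbit scattering \cite{Ben}. In between, however, it exceeds $1$, with a maximum of about $1.26$. The second function describes how the field destroys the perfectly conducting channel, which exists for odd $L$ \cite{SS2}.

Section~\ref{sec-tube} returns to the magnetic Anderson model on a tube, for which \cite{RS} gives one perturbative formula at zero flux and another at non-zero flux. We take a scalar potential with a strong component that scatters only forward, and a flux of the order of the squared coupling constant $\lambda^2$. In the limit specified in Theorem~\ref{theo-tube},
\begin{equation}
\label{eq-tubeintro}
\frac{\gamma_L}{\lambda^2}\;\to\;\frac{1}{4L^2(L+1)}\Big[\sum_{l=1}^L\frac1{\sin k_l}\Big]^2
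\Big[1+\frac{L\coth (Lr)-\coth r}{L+\tanh r}\Big]^{-1},
\end{equation}
where the $k_l$ are the wave numbers of the channels and $\sinh r$ is an explicit multiple of the modulus of the flux. The two formulas of \cite{RS} are the values at $r=0$ and $r=\infty$.

None of these results assumes the RPP. They have the following limitations. Theorem~\ref{theo-tube} requires all channels to be elliptic, and its limits are taken at fixed $L$. We expect \eqref{eq-langevin} also for thick wires with an uncorrelated potential, but do not prove this. The crossover from the orthogonal to the symplectic class is not treated.

\section{Action on isotropic planes}
\label{sec-action}

Let $\Gg=\diag(\one,-\one)$ with blocks of size $L\times L$. Current conserving transfer matrices form the group U$(L,L)$ of matrices with $\Tt^*\Gg\Tt=\Gg$. For the scalar product $\Re e\Tr(\Xx^*\Xx')$, its Lie algebra is the orthogonal sum of the four spaces
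$$
\kk_\pm=\left\{\begin{pmatrix}\imath h&0\\0&\mp\imath\overline h\end{pmatrix}:\ h^*=h\right\},
\qquad
\pp_\pm=\left\{\begin{pmatrix}0&c\\c^*&0\end{pmatrix}:\ c^t=\pm c\right\}.
$$
The spaces $\kk_\pm$ describe forward scattering and $\pp_\pm$ backscattering. The Lie algebras of the orthogonal and the symplectic class are $\kk_+\oplus\pp_+$ and $\kk_+\oplus\pp_-$. In the symplectic class, $L$ counts the channels including spin. The group
$$
K=\{\diag(u,\overline u):u\in{\rm U}(L)\}
$$
has Lie algebra $\kk_+$ and preserves each of the four spaces.

Let $\Xx(x)$ be a Brownian motion in the Lie algebra whose coordinates in orthonormal bases of these spaces are independent, with variances $g_\pm\geq0$ in $\pp_\pm$ and $d_\pm\geq 0$ in $\kk_\pm$. The {\it crossover ensemble} is the solution of the Stratonovich equation
\begin{equation}
\label{eq-sde}
d\Tt=(\imath E\,\Gg\,dx+d\Xx)\circ\Tt\;,\qquad \Tt(0)=\one\;.
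\end{equation}
This is the transfer matrix at energy $E\in\RM$ of the Dirac operator $-\imath\Gg\partial_x+\imath\Gg\dot\Xx$. For $d_\pm=g_\pm$ its potential is white noise drawn from the Pandey-Mehta ensemble \cite{PM}, which interpolates between GOE and GUE. We set
\begin{equation}
\label{eq-theta}
\sigma_\pm=g_\pm+d_-\;,\qquad \vt=\sqrt{\sigma_-/\sigma_+}\;,\qquad \tau=\frac{1-\vt}{1+\vt}\;,
\end{equation}
and assume $\sigma_\pm>0$. The orthogonal, unitary and symplectic classes correspond to $\vt\to0$, $\vt=1$ and $\vt\to\infty$.

Fix $1\leq p\leq L$. By an isotropic frame we mean a $2L\times p$ matrix $\Phi=\binom UV$ of rank $p$ with $\Phi^*\Gg\Phi=0$. It need not be normalized. To it we associate the $p\times p$ matrices
$$
P=U^*U=V^*V,\qquad M=U^tV,\qquad S=\tfrac12(M+M^t),\qquad A=\tfrac12(M-M^t),
$$
and the function $\ell=\log\det P$. All of them are invariant under $K$. The ranges of the frames form a compact connected manifold $\GM_p$ on which ${\rm U}(L)\times{\rm U}(L)$ acts transitively. A function on $\GM_p$ is a function of $\Phi$ that is invariant under right multiplication by GL$(p,\CM)$. We specify such functions by their values on frames with $P=\one$. An example is $\|M\|^2=\Tr(SS^*)+\Tr(AA^*)$.

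The sum $\Gamma_p=\gamma_1+\ldots+\gamma_p$ is the growth rate of $\|\Lambda^p\Tt\|$. It can be calculated as
\begin{equation}
\label{eq-Gammadef}
2\,\Gamma_p=\lim_{x\to\infty}\frac1x\,\EE\,\ell(\Tt(x)\Phi)\;,
\end{equation}
where $\Phi$ has $P=\one$ and is Haar distributed and independent of $\Tt$. Indeed, by the polar decomposition in U$(L,L)$, the $p$ most expanded singular vectors of $\Tt$ can be chosen to form an orthonormal isotropic frame $\Phi'$. Hence $\|\Lambda^p(\Tt\Phi)\|\geq\|\Lambda^p\Tt\|\,|\det(\Phi'^*\Phi)|$, and the Haar average of $\log|\det(\Phi'^*\Phi)|$ is a finite constant. This argument applies to any stationary ergodic product in U$(L,L)$ with integrable logarithmic norm.

Let $\partial_\Xx f(\Phi)=\frac{d}{dt}f(e^{t\Xx}\Phi)|_{t=0}$. For an orthonormal basis $(\Xx_i)$ of $\pp_\pm$ put
$$
\Delta_\pm=\frac12\sum_i\partial_{\Xx_i}^2\;,\qquad [f,f']_\pm=\sum_i\partial_{\Xx_i}f\;\partial_{\Xx_i}f'\;,
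$$
and define $\widetilde\Delta_\pm$ in the same way from $\kk_\pm$. The generator of the process $\Tt(x)\Phi$ is
$$
\Ll=g_+\Delta_++g_-\Delta_-+d_+\widetilde\Delta_++d_-\widetilde\Delta_-+E\,\partial_{\imath\Gg}\;.
$$
For $\Xx\in\pp_\pm$ with upper right block $c$ one has
$$
\partial_\Xx P=U^*cV+V^*c^*U\;,\qquad \partial_\Xx M=V^tc^tV+U^tc^*U\;.
$$
Therefore {\it $\pp_+$ does not move $A$, and $\pp_-$ does not move $S$}. Summing over an orthonormal basis gives $\sum c_{ij}c_{kl}=0$ and $\sum c_{ij}\overline{c_{kl}}=\frac12(\delta_{ik}\delta_{jl}\pm\delta_{il}\delta_{jk})$. With $N=S$ for the upper sign and $N=A$ for the lower sign, it follows that
\begin{equation}
\label{eq-brackets}
\begin{aligned}
\Delta_\pm P&=(L\pm1)P\;,\qquad \Delta_\pm N=(L\pm1)N\;,\\
[P_{ij},P_{kl}]_\pm&=P_{il}P_{kj}\pm(\overline S_{ik}S_{jl}-\overline A_{ik}A_{jl})\;,\\
[P_{ij},N_{kl}]_\pm&=P_{ik}N_{jl}+P_{il}N_{kj}\;,\\
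[\overline N_{ij},N_{kl}]_\pm&=P_{ik}P_{jl}\pm P_{il}P_{jk}\;,\\
[N_{ij},N_{kl}]_\pm&=S_{ik}S_{jl}+A_{ik}A_{jl}\pm(S_{il}S_{jk}+A_{il}A_{jk})\;.
\end{aligned}
\end{equation}

\begin{proposi}
\label{prop-furst}
The operator $\sigma_+\Delta_++\sigma_-\Delta_-$ has a unique invariant probability measure on $\GM_p$. Its density depends real-analytically on $\vt\in(0,\infty)$, and for $\vt=1$ it is the Haar measure. If $\EE_\vt$ denotes the corresponding average, then
\begin{equation}
\label{eq-furst}
4\,\Gamma_p=(g_++g_-)\,p(2L-p)+(g_+-g_-)\big(2p-\EE_\vt\|M\|^2\big)\;.
\end{equation}
Moreover, there is a smooth $K$-invariant function $\psi$ on $\GM_p$ with $\Ll(\ell+\psi)=2\Gamma_p$.
\end{proposi}

\noindent{\bf Proof.} The operator $\Delta_++\Delta_--\widetilde\Delta_+-\widetilde\Delta_-$ is a multiple of the Casimir element of U$(L,L)$. The space $C^\infty(\GM_p)$ is induced from a character of a parabolic subgroup, so the Casimir element acts on it as a scalar \cite[Proposition~8.22]{Kna}. This scalar vanishes because constants are annihilated. Thus
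\begin{equation}
\label{eq-casimir}
\Delta_++\Delta_-=\widetilde\Delta_++\widetilde\Delta_-\qquad\mbox{on }C^\infty(\GM_p)\;.
\end{equation}
The right side is elliptic and preserves the Haar measure. Hence $\sigma_+\Delta_++\sigma_-\Delta_-$ is elliptic. It therefore has $0$ as an algebraically simple eigenvalue and a unique invariant probability measure. Its domain is a fixed Sobolev space, so analyticity follows from perturbation theory \cite[Chapter~VII]{Kat}.

By \eqref{eq-brackets}, $\Delta_\pm\ell=(L\pm1)p-\frac12(p^2\pm\|M\|^2)$, while $\kk_\pm$ annihilates $\ell$. So $\Ll\ell$ is a $K$-invariant function on $\GM_p$, and $2\,\EE_\vt\Ll\ell$ is the right side of \eqref{eq-furst}. By the Fredholm alternative the equation
$$
(\sigma_+\Delta_++\sigma_-\Delta_-)\psi=\EE_\vt\Ll\ell-\Ll\ell
$$
has a smooth solution, which we may average over $K$. Then $\kk_+$ annihilates $\psi$, and \eqref{eq-casimir} gives $\Ll\psi=(\sigma_+\Delta_++\sigma_-\Delta_-)\psi$. Hence $\Ll(\ell+\psi)$ is the constant $\EE_\vt\Ll\ell$. By It\^o's formula and \eqref{eq-Gammadef}, this constant is $2\Gamma_p$.
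\qed

For $p=L$ the matrix $M$ is unitary and $\|M\|^2=L$. In the next two sections we take $1\leq p\leq L-1$.

\section{Closed equations for a ratio of determinants}
\label{sec-closed}

We use two parameters $a,b$ and always write $\alpha=1-a$ and $\beta=1-b$. Define functions on $\GM_p$ by
\begin{equation}
\label{eq-Psi}
\Psi=\frac{\det(\one-\beta AA^*)^{1/2}}{\det(\one-\alpha SS^*)^{1/2}}\;,\qquad
\Upsilon=\Psi\;\Tr\Big(\frac{SS^*}{\one-\alpha SS^*}\;\frac{AA^*}{\one-\beta AA^*}\Big)\;.
\end{equation}
They are analytic in $a>0$ because $\|S\|\leq1$ in operator norm. The non-zero eigenvalues of $AA^*$ have even multiplicity, so $\Psi$ and $\beta\Upsilon$ are polynomials in $\beta$ of degree at most $p/2$. Here the root is the one equal to $1$ at $\beta=0$. Note that
\begin{equation}
\label{eq-Mfrom}
\|M\|^2=2(\partial_b-\partial_a)\Psi\,\big|_{a=b=1}\;.
\end{equation}
We now show that $\Delta_\pm$ act on the pair $(\Psi,\Upsilon)$ as differential operators in the parameters. Put $D=2a\partial_a$, $D'=2b\partial_b$ and
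\begin{align*}
B_n&=\tfrac12(D+n)(D+n+1)\;, & B&=-(D+2p+3-2L)\,\partial_a\;,\\
C_n&=-\tfrac12(D'-n)(D'-n+1)\;, & C&=(D'+2L+3-2p)\,\partial_b\;.
\end{align*}

\begin{proposi}
\label{prop-closed}
One has
\begin{align*}
\Delta_+\Psi&=\alpha\,(B_p\Psi+\Upsilon)+\beta\,(C\Psi-a\Upsilon)\;,\\
\Delta_-\Psi&=\alpha\,(B\Psi-b\Upsilon)+\beta\,(C_p\Psi+\Upsilon)\;,\\
\Delta_+\Upsilon&=(\alpha B_{p+2}+\beta C)\Upsilon-(D+D'+2L-p+3)\Upsilon\\
&\qquad+2(D+p+1)\partial_b\Psi-[a(D+p+3)+2\partial_b]\Upsilon\;,\\
\Delta_-\Upsilon&=(\alpha B+\beta C_{p-2})\Upsilon+(D+D'-2L+p+3)\Upsilon\\
&\qquad+2(D'-p+1)\partial_a\Psi+[b(D'-p+3)+2\partial_a]\Upsilon\;.
\end{align*}
\end{proposi}

The formulas for the two signs are exchanged by the formal substitution
\begin{equation}
\label{eq-dual}
(p,\,L,\,a,\,b,\,\Psi,\,\Upsilon,\,\Delta_\pm)\;\mapsto\;(-p,\,-L,\,b,\,a,\,\Psi,\,-\Upsilon,\,-\Delta_\mp)\;.
\end{equation}
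The proof uses the standard representation of a ratio of determinants by commuting and anticommuting Gaussian variables \cite{Efe}. All integrals are finite-dimensional.

\medskip

\noindent{\bf Proof.} By analyticity we may take $0<\alpha,\beta<1$. Let $\theta=\alpha\partial_\alpha$ and $\theta'=\beta\partial_\beta$.

{\it Step 1: Integral representation.} Let $z\in\CM^p$, and let $\eta,\bar\eta$ be vectors of $p$ Grassmann variables each. Omitting transposition signs, define the even and the odd quantities
\begin{gather*}
x=\bar zPz,\quad s=zSz,\quad\bar s=\bar z\overline S\bar z,\qquad
y=\bar\eta P\eta,\quad w=\eta A\eta,\quad\bar w=\bar\eta\overline A\bar\eta,\\
e=\bar zP\eta,\quad\bar e=\bar\eta Pz,\quad f=zS\eta,\quad\bar f=\bar z\overline S\bar\eta,\quad
h=zA\eta,\quad\bar h=\bar z\overline A\bar\eta.
\end{gather*}
Put $\hat s=\frac12\sqrt\alpha\,(s+\bar s)$, $\hat w=\frac12\sqrt\beta\,(w+\bar w)$ and
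$$
W=\exp(-x+\hat s+y+\hat w)\;,\qquad \langle O\rangle=\int O\,W\;,
$$
where the integral over all variables is normalized by $\int e^{-x+y}=1$. It converges because $|s|\leq x$. If $O$ is a polynomial in the above quantities, then $\langle O\rangle$ is a function on $\GM_p$, since the Jacobians of a simultaneous linear change of $z$ and $\eta$ cancel. For $P=\one$, Gaussian integration gives
$$
\langle1\rangle=\Psi,\qquad\langle\bar z_iz_j\,\bar\eta_k\eta_l\rangle=\Psi\,(\one-\alpha SS^*)^{-1}_{ij}\,(\one-\beta AA^*)^{-1}_{kl}\;.
$$
Consequently
\begin{equation}
\label{eq-PsiSA}
\Psi_S:=\langle\bar ff\rangle=2\partial_\alpha\Psi+\beta\Upsilon\;,\qquad
\Psi_A:=\langle\bar hh\rangle=-2\partial_\beta\Psi+\alpha\Upsilon\;.
\end{equation}

Let $O$ be $1$, $\bar ff$ or $\bar hh$, and let $\nu=0,1,1$ respectively. If the exponent of $W$ is replaced by $-t_0x+t_0'y+\frac12(t_1s+t_2\bar s+t_1'w+t_2'\bar w)$, then by scaling $\langle O\rangle$ becomes $t_0^{-p-\nu}t_0'^{\,p-\nu}$ times the original function at $\alpha=t_1t_2/t_0^2$ and $\beta=t_1't_2'/t_0'^{\,2}$. Differentiating in the $t$'s shows that inserting an even factor into $\langle O\rangle$ amounts to applying an operator to it. With $\rho=p+\nu+2\theta$ and $\rho'=p-\nu-2\theta'$, the rules are
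\begin{equation}
\label{eq-rules}
\begin{aligned}
&x\to\rho,&&x^2\to\rho(\rho+1),&&\hat s\to2\theta,&&x\hat s\to2\theta\rho,\\
&y\to\rho',&&y^2\to\rho'(\rho'-1),&&\hat w\to2\theta',&&y\hat w\to2\theta'\rho',\\
&\alpha s\bar s\to4\theta^2,\ &&\alpha s^2,\alpha\bar s^2\to4\theta(\theta-1),\ &&\beta w\bar w\to4\theta'^2,\ &&\beta w^2,\beta\bar w^2\to4\theta'(\theta'-1).
\end{aligned}
\end{equation}

{\it Step 2: Integration by parts.} Consider the odd derivations $\delta=\eta\cdot\partial_z$, $\bar\delta=\bar\eta\cdot\partial_{\bar z}$, $\iota=z\cdot\partial_\eta$ and $\bar\iota=\bar z\cdot\partial_{\bar\eta}$. Their non-zero values on the twelve basic quantities are
\begin{align*}
\delta(x,s,\bar e,h)&=(e,2f,-y,w),&\bar\delta(x,\bar s,e,\bar h)&=(\bar e,2\bar f,y,\bar w),\\
\iota(y,w,e,f)&=(-\bar e,2h,x,s),&\bar\iota(y,\bar w,\bar e,\bar f)&=(e,2\bar h,x,\bar s).
\end{align*}
They multiply $W$ by, respectively,
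$$
\chi=\sqrt\alpha f-e,\qquad\bar\chi=\sqrt\alpha\bar f-\bar e,\qquad\zeta=\sqrt\beta h-\bar e,\qquad\bar\zeta=\sqrt\beta\bar h+e\;.
$$
Furthermore $\bar\delta\delta W=(\bar\chi\chi-y)W$ and $\bar\iota\iota W=(\bar\zeta\zeta-x)W$. Integrals of derivatives vanish. For odd $O$ this gives $\langle O\chi\rangle=\langle\delta O\rangle$ and $\langle O\zeta\rangle=\langle\iota O\rangle$, and the same with bars. For even $O$ it gives $\int O\,\bar\delta\delta W=\langle\bar\delta\delta O\rangle$, and the same with $\iota$. We shall use $\bar\delta\delta(\bar hh)=-w\bar w$ and $\bar\iota\iota(\bar ff)=-s\bar s$.

These identities determine $\Xi=\langle\bar ff\,\bar hh\rangle$. Write $\alpha\bar ff=\bar\chi\chi+\bar e\chi+\bar\chi e+\bar ee$. Using $h^2=0$ and \eqref{eq-rules},
\begin{align*}
\langle\bar hh\,\bar\chi\chi\rangle&=\langle y\,\bar hh\rangle-\langle w\bar w\rangle=(p-1-2\theta')\Psi_A-4(\theta'+1)\partial_\beta\Psi\;,\\
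\langle\bar hh\,\bar ee\rangle&=\langle\bar hh\,e\,\zeta\rangle=\langle x\,\bar hh\rangle=(p+1+2\theta)\Psi_A\;,\\
\langle\bar hh\,\bar e\chi\rangle&=-\langle y\,\bar hh\rangle-\langle w\bar h(\sqrt\beta h-\zeta)\rangle
=-\langle(y+\sqrt\beta w+2)\bar hh\rangle\;,\\
\langle\bar hh\,\bar\chi e\rangle&=-\langle y\,\bar hh\rangle-\langle\bar wh(\bar\zeta-\sqrt\beta\bar h)\rangle
=-\langle(y+\sqrt\beta\bar w+2)\bar hh\rangle\;.
\end{align*}
The last two lines add up to $-2(p+1)\Psi_A$. Summing all four and inserting \eqref{eq-PsiSA} gives
\begin{equation}
\label{eq-Xi}
\Xi=-4\,\partial_\alpha\partial_\beta\Psi+2(\theta-\theta')\Upsilon\;.
\end{equation}

{\it Step 3: Action on $W$.} Contracting \eqref{eq-brackets} with $z$ and $\eta$ yields
\begin{gather*}
[x,x]_\pm=x^2\pm s\bar s,\qquad[y,y]_\pm=-y^2\pm w\bar w,\qquad[x,y]_\pm=\bar ee\pm(\bar ff-\bar hh),\\
[x,\hat s]_+=2x\hat s,\qquad[\hat s,\hat s]_+=\tfrac\alpha2(s^2+\bar s^2+2x^2),\qquad[y,\hat s]_+=\sqrt\alpha(\bar ef+\bar fe),\\
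[y,\hat w]_-=-2y\hat w,\qquad[\hat w,\hat w]_-=-\tfrac\beta2(w^2+\bar w^2+2y^2),\qquad[x,\hat w]_-=\sqrt\beta(eh+\bar e\bar h).
\end{gather*}
Apply the chain rule and express the terms containing $e$ or $\bar e$ through $\bar\chi\chi$ and $\bar\zeta\zeta$. The result is
\begin{equation}
\label{eq-DeltaW}
\Delta_+W=(q_++\bar hh-a\bar ff)W-\bar\delta\delta W,\qquad
\Delta_-W=(q_-+\bar ff-b\,\bar hh)W-\bar\iota\iota W,
\end{equation}
where
\begin{align*}
q_+&=(L+1)(\hat s-x)+Ly+\tfrac12(x^2+s\bar s-y^2+w\bar w)-2x\hat s+\tfrac\alpha4(s^2+\bar s^2+2x^2),\\
q_-&=(L-1)(\hat w+y)-Lx+\tfrac12(x^2-s\bar s-y^2-w\bar w)-2y\hat w-\tfrac\beta4(w^2+\bar w^2+2y^2).
\end{align*}
The rules \eqref{eq-rules} turn these two insertions into the operators
\begin{align*}
q_+&\to\alpha B_{p+\nu}+\beta C-D-D'+2(1-\nu)\theta'+\nu(2p-2L-1)\;,\\
q_-&\to\alpha B+\beta C_{p-\nu}+D+D'-2(1-\nu)\theta+\nu(2p-2L+1)\;.
\end{align*}
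Integrating \eqref{eq-DeltaW} and using \eqref{eq-PsiSA} now gives the formulas for $\Delta_\pm\Psi$.

{\it Step 4: The formulas for $\Upsilon$.} Since $\pp_+$ does not move $A$, we have $\Delta_+\Psi_A=\int\bar hh\,\Delta_+W$. Similarly $\Delta_-\Psi_S=\int\bar ff\,\Delta_-W$. Therefore
\begin{align*}
\Delta_+\Psi_A&=(\alpha B_{p+1}+\beta C-D-D'+2p-2L-1)\Psi_A-a\,\Xi+4(\theta'+1)\partial_\beta\Psi\;,\\
\Delta_-\Psi_S&=(\alpha B+\beta C_{p-1}+D+D'+2p-2L+1)\Psi_S-b\,\Xi+4(\theta+1)\partial_\alpha\Psi\;.
\end{align*}
By \eqref{eq-PsiSA}, $\alpha\Delta_+\Upsilon=\Delta_+\Psi_A+2\partial_\beta\Delta_+\Psi$. Insert \eqref{eq-PsiSA} and \eqref{eq-Xi} on the right and use the operator identities
\begin{gather*}
B_{n+1}=B_n+D+n+1\;,\qquad B_n\,\alpha=\alpha B_n-a(2D+2n+3)\;,\\
\partial_\beta\,\beta C=\big(\beta C+(2-4\beta)\partial_\beta-(2L+3-2p)\big)\partial_\beta\;.
\end{gather*}
The terms containing $\Psi$ reduce to $2\alpha(B_p-B_{p+1})\partial_\beta\Psi=2\alpha(D+p+1)\partial_b\Psi$. Those containing $\Upsilon$ reduce to
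$$
\alpha\,\big[\alpha B_{p+1}+\beta C-a(2D+2p+5)-D'-2\partial_b+2p-2L-1\big]\Upsilon\;.
$$
Replacing $B_{p+1}$ by $B_{p+2}-(D+p+2)$ gives the formula for $\Delta_+\Upsilon$. The substitution \eqref{eq-dual} sends $\Psi_A$ to $-\Psi_S$, fixes \eqref{eq-Xi}, and exchanges the identities already proved for the two signs. So the same algebra gives the formula for $\Delta_-\Upsilon$.
\qed

\section{The scaling property}
\label{sec-scaling}

With $(c)_n$ denoting the rising factorial, let
$$
u_m=\frac{(p)_{2m}}{4^m\,m!\,(L+1)_m}\;,\qquad v_n=\frac{(-p)_{2n}}{4^n\,n!\,(1-L)_n}\;,\qquad c_{m,n}=p(L+m-n)-2mn\;,
$$
where $v_n=0$ for $2n>p$. Define
\begin{equation}
\label{eq-FG}
\begin{aligned}
F(a,b)&=\sum_{m,n\geq0}c_{m,n}\,u_mv_n\,\alpha^m\beta^n\;,\\
G(a,b)&=-2(2L-p)\sum_{m,n\geq1}mn\,u_mv_n\,\alpha^{m-1}\beta^{n-1}\;.
\end{aligned}
\end{equation}
These are polynomials in $b$ with hypergeometric coefficients, and they extend analytically to all $a>0$. The following result takes the place of the RPP.

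\begin{theo}
\label{theo-scaling}
For all $\vt>0$, $a>0$ and $b\in\RM$, one has $F(\vt^{-2},\vt^2)\neq0$ and
$$
\EE_\vt\,\Psi(a,b)=\frac{F(\vt^{-2}a,\vt^2b)}{F(\vt^{-2},\vt^2)}=\frac{\EE_1\,\Psi(\vt^{-2}a,\vt^2b)}{\EE_1\,\Psi(\vt^{-2},\vt^2)}\;,
$$
where $\EE_1$ is the Haar average.
\end{theo}

The reason is that $F$ and $G$ satisfy more relations than stationarity at $\vt=1$ requires. They are listed in the next lemma, which is proved in the Appendix.

\begin{lemma}
\label{lem-six}
The following six functions vanish identically:
\begin{align*}
R_1&=(B_p+B)F+(1-b)G\;,\qquad\quad R_2=(C_p+C)F+(1-a)G\;,\\
R_3&=(B_{p+2}+B)G\;,\qquad\qquad\qquad\ \ R_4=(C_{p-2}+C)G\;,\\
R_5&=-(D+D'+2L-p+3)G+2(D'-p+1)\partial_aF+[b(D'-p+3)+2\partial_a]G\;,\\
R_6&=(D+D'-2L+p+3)G+2(D+p+1)\partial_bF-[a(D+p+3)+2\partial_b]G\;.
\end{align*}
\end{lemma}

\noindent{\bf Proof of Theorem~\ref{theo-scaling}.} Normalize $\sigma_\pm=1\pm\kappa$, so that $\vt^2=\frac{1-\kappa}{1+\kappa}$. Write Proposition~\ref{prop-closed} as $\Delta_\pm(\Psi,\Upsilon)={\bf A}_\pm(\Psi,\Upsilon)$, where ${\bf A}_\pm$ are matrix differential operators in $(a,b)$. By invariance of the measure, the pair $(\EE_\vt\Psi,\EE_\vt\Upsilon)$ lies in the kernel of $\sigma_+{\bf A}_++\sigma_-{\bf A}_-$.

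Put $a'=\vt^{-2}a$ and $b'=\vt^2b$. This change of variables preserves $D$ and $D'$, and
$$
\sigma_-\partial_a=\sigma_+\partial_{a'}\;,\qquad\sigma_-b=\sigma_+b'\;,\qquad\sigma_+\partial_b=\sigma_-\partial_{b'}\;,\qquad\sigma_+a=\sigma_-a'\;.
$$
Apply these relations in Proposition~\ref{prop-closed}, leaving the prefactors $\alpha$ and $\beta$ as they are. One sees that $\sigma_+{\bf A}_++\sigma_-{\bf A}_-$ maps the pair $(F(a',b'),G(a',b'))$ to
$$
\big(\,\sigma_+\alpha R_1+\sigma_-\beta R_2\;,\;\ \sigma_+\alpha R_3+\sigma_-\beta R_4+\sigma_+R_5+\sigma_-R_6\,\big)\;,
$$
with all $R_i$ evaluated at $(a',b')$. By Lemma~\ref{lem-six}, this pair also lies in the kernel. So does the difference
\begin{equation}
\label{eq-diff}
F(\vt^{-2},\vt^2)\,(\EE_\vt\Psi,\EE_\vt\Upsilon)-\big(F(a',b'),G(a',b')\big)\;.
\end{equation}
It is analytic in $(\alpha,\beta,\kappa)$ near $0$, and its first component vanishes at $\alpha=\beta=0$.

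Suppose that \eqref{eq-diff} is not zero, and let $(\widetilde F,\widetilde G)$ be its first non-vanishing Taylor coefficient in $\kappa$. Then $({\bf A}_++{\bf A}_-)(\widetilde F,\widetilde G)=0$. Write
$$
\widetilde F=\sum_{m,n\geq0}x_{m,n}\,\alpha^m\beta^n\;,\qquad\widetilde G=\sum_{m,n\geq1}y_{m,n}\,\alpha^{m-1}\beta^{n-1}\;.
$$
Here $x_{0,0}=0$, and only $n\leq p/2$ occurs. Choose $(m,n)$ with $m+n$ minimal such that $x_{m,n}$ or $y_{m,n}$ is non-zero, and put $\omega=m(L+m-1)+n(L-n+1)>0$. If $mn=0$, the coefficient of $\alpha^m\beta^n$ in the first equation is $-2\omega x_{m,n}=0$, a contradiction. If $m,n\geq1$, this coefficient and that of $\alpha^{m-1}\beta^{n-1}$ in the second equation give
$$
\begin{pmatrix}-2\omega&2\\8mn&-2(\omega+2m-2n)\end{pmatrix}\begin{pmatrix}x_{m,n}\\y_{m,n}\end{pmatrix}=0\;,
$$
as can be read off from \eqref{eq-coef1} and \eqref{eq-coef5} and their images under \eqref{eq-dual}. The determinant is $4(\omega+2m)(\omega-2n)$. It is positive because $\omega-2n=m(L+m-1)+n(L-n-1)$. This is again a contradiction.

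Thus \eqref{eq-diff} vanishes near $a=b=\vt=1$, and hence everywhere by the analyticity in Proposition~\ref{prop-furst}. As $F$ is not identically zero, $F(\vt^{-2},\vt^2)$ cannot vanish. This proves the first equality. The second follows from the case $\vt=1$.
\qed

\noindent{\bf Remark.} The case $p=1$ can be checked directly. Then $A=0$, and $t=|M|^2$ is a diffusion on $[0,1]$ with invariant density proportional to $(1-t)^{L-2}(1-t+\vt^2t)^{1/2-L}$. The substitution $t=t_0/(t_0+\vt^2(1-t_0))$ gives the scaling property.

\section{Formulas for the Lyapunov exponents}
\label{sec-lyap}

Introduce the polynomials
$$
{\sf h}_j={}_2F_1\Big(\!-j,\,j+1;\,L+1;\,\frac{1-\vt}2\Big)\;,\qquad
{\sf e}_j=\sum_{m=0}^{L-j}\binom{j-1+m}{j-1}\binom{L-1-m}{j-1}\tau^m\;,
$$
with ${\sf e}_{L+1}=0$, and set
\begin{equation}
\label{eq-Z}
Z_j(\vt)=(1-\tau)^j\,\big[\,(L+j)\,{\sf h}_j\,{\sf e}_j+j\,(1-\tau)\,{\sf h}_{j-1}\,{\sf e}_{j+1}\big]\;.
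\end{equation}

\begin{theo}
\label{theo-lyap}
Consider the crossover ensemble {\rm\eqref{eq-sde}} with $\vt$ as in {\rm\eqref{eq-theta}}. For every $L\geq1$ and $1\leq j\leq L$, the sum of the $j$ smallest non-negative Lyapunov exponents is
$$
\gamma_L+\ldots+\gamma_{L-j+1}\;=\;\frac{g_++g_-}{4}\;j^2\;+\;\frac{g_+-g_-}{4}\;\vt\,\partial_\vt\log Z_j(\vt)\;.
$$
For $j=1$ one has $Z_1=2L+(\vt-\vt^{-1})(1-\tau^L)$.
\end{theo}

\noindent{\bf Proof.} For $j=L$ we have ${\sf h}_L=(\frac{1+\vt}2)^L$ and $Z_L=2L\vt^L$, so the claim is \eqref{eq-furst} with $\|M\|^2=L$. Now let $p=L-j\geq1$. By \eqref{eq-furst},
$$
4(\Gamma_L-\Gamma_p)=(g_++g_-)\,j^2+(g_+-g_-)\big(j-p+\EE_\vt\|M\|^2\big)\;,
$$
and \eqref{eq-Mfrom} together with Theorem~\ref{theo-scaling} gives $\EE_\vt\|M\|^2=\vt\partial_\vt\log F(\vt^{-2},\vt^2)$. It remains to show that $F(\vt^{-2},\vt^2)$ is a constant multiple of $\vt^{p-j}Z_j$.

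Let $\phi(n,c;t)={}_2F_1(\frac n2,\frac{n+1}2;c;t)$. Since $2c_{m,n}=p(2L-p)+(p+2m)(p-2n)$,
$$
\frac2p\,F=(L+j)\,\phi(p,L+1;\alpha)\,\phi(-p,1-L;\beta)+p\,\phi(p+1,L+1;\alpha)\,\phi(1-p,1-L;\beta)\;.
$$
The quadratic transformation \cite[15.3.19]{AS} states that
$$
\phi(n,c;1-\vt^{\pm2})=(1\pm\tau)^n\,{}_2F_1(n,n-c+1;c;\pm\tau)\;.
$$
For $n=-p$ and $n=1-p$ both series terminate, and the identity extends to $c=1-L$ by continuity. Pfaff's transformation \cite[15.3.4]{AS} and a comparison of coefficients give, respectively,
$$
{}_2F_1(L-j,-j;L+1;-\tau)=(1+\tau)^j\,{\sf h}_j\;,\qquad{}_2F_1(j-L,j;1-L;\tau)=\binom{L-1}{j-1}^{-1}{\sf e}_j\;.
$$
In the second summand of $F$ we use these with $j-1$ and $j+1$ in place of $j$. As $1-\tau=\vt(1+\tau)$ and $p\binom{L-1}{j-1}=j\binom{L-1}{j}$, we obtain
$$
\frac2p\binom{L-1}{j-1}F(\vt^{-2},\vt^2)=\vt^{p-j}Z_j\;.
$$
Finally, the expression for $Z_1$ follows from $(L+1){\sf h}_1=L+\vt$, $(1-\tau){\sf e}_1=1-\tau^L$ and $(1-\tau)^2{\sf e}_2=L(1+\tau^L)-\vt^{-1}(1-\tau^L)$.
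\qed

Carrying out the derivative for $j=1$ gives the inverse localization length
\begin{equation}
\label{eq-gammaL}
\gamma_L=\frac{g_++g_-}4+\frac{g_+-g_-}4\;\frac{(1+\vt^2)(1-\tau^L)-2L\vt\,\tau^L}{2L\vt-(1-\vt^2)(1-\tau^L)}\;.
\end{equation}
If $g_-=0$ and $d_-=g_+\sinh^2r$, then $\vt=\tanh r$ and $\tau=e^{-2r}$. In this case \eqref{eq-gammaL} is \eqref{eq-brillouin}, where $\xi(0)=2/g_+$ is the value in the orthogonal class. Since $0\leq\coth r-1/r\leq1$, the uniform estimate \eqref{eq-langevin} follows.

\section{Thick wires}
\label{sec-thick}

Let $I_\nu$ be the modified Bessel function, and let $Y_j(X)=\sum_{m=0}^j\frac{(j+m)!}{m!\,(j-m)!}(2X)^{-m}$.

\begin{theo}
\label{theo-thick}
Fix $j\geq1$ and $X>0$, and let $L\to\infty$.

\noindent{\rm(i)} If $L\vt\to X$, then
$$
\frac4{g_+}\,(\gamma_L+\ldots+\gamma_{L-j+1})\;\to\;j^2+j\;\frac{I_{j-1/2}(X)-I_{j+1/2}(X)}{I_{j-1/2}(X)+I_{j+1/2}(X)}\;.
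$$
{\rm(ii)} If $L/\vt\to X$ and $\varsigma=(-1)^{L-j}$ is fixed, then
$$
\frac4{g_-}\,(\gamma_L+\ldots+\gamma_{L-j+1})\;\to\;j^2+X\partial_X\log\big[(1+\varsigma e^{-2X})Y_j+(1-\varsigma e^{-2X})Y_{j-1}\big]\;.
$$
\end{theo}

\noindent{\bf Proof.} (i) By \eqref{eq-theta}, $g_-\leq\vt^2g_+$ for $\vt<1$, so $g_-/g_+\to0$. Put $\vt=X/L$. Then ${\sf h}_j\to1$ and $L(1-\tau)\to2X$. The sum ${\sf e}_j$ is a Riemann sum, and Poisson's integral for $i_n(X)=\sqrt{\pi/(2X)}\,I_{n+1/2}(X)$ gives
$$
L^{1-2j}\,{\sf e}_j\;\to\;\frac1{(j-1)!^2}\int_0^1t^{j-1}(1-t)^{j-1}e^{-2Xt}\,dt\;=\;\frac{e^{-X}\,i_{j-1}(X)}{(j-1)!\,(2X)^{j-1}}\;.
$$
Hence $(j-1)!\,L^{-j}Z_j\to2Xe^{-X}(i_{j-1}+i_j)$. The convergence is locally uniform for complex $X$, so the logarithmic derivatives converge locally uniformly on $(0,\infty)$. The claim now follows from Theorem~\ref{theo-lyap} and the relations $Xi_{j-1}'=Xi_j+(j-1)i_{j-1}$ and $Xi_j'=Xi_{j-1}-(j+1)i_j$.

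(ii) Now $g_+/g_-\to0$. Put $\vt=L/X$. Then ${\sf h}_j\to Y_j$, $\tau\to-1$ and $\tau^{L-j}\to\varsigma e^{-2X}$. The number ${\sf e}_j$ is the coefficient of $t^{L-j}$ in $(1-t)^{-j}(1-\tau t)^{-j}$. In the partial fraction decomposition only the two terms of order $j$ contribute to leading order, so that $(j-1)!\,2^jL^{1-j}{\sf e}_j\to1+\varsigma e^{-2X}$. Thus $(j-1)!\,L^{-j}Z_j$ converges to the bracket in the statement, locally uniformly for complex $X\neq0$. It remains to use $\vt\partial_\vt=-X\partial_X$.
\qed

The case $j=1$ of (ii) is \eqref{eq-sympl}, with $\xi_{\rm u}=4/g_-$. Part (i) joins the equidistant spectra $\gamma_{L-j+1}=\frac{g_+}2j$ at $X=0$ and $\frac{g_+}2(j-\frac12)$ at $X=\infty$. For small $X$ the limit of $2\gamma_{L-j+1}/g_+$ is
$$
j-\frac X{4j^2-1}+\Oo(X^2)\;,
$$
so an arbitrarily weak field already destroys the equidistance.

\section{Anderson model on a tube with magnetic flux}
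\label{sec-tube}

In the crossover ensemble, isotropy is built in and time reversal is broken by a noise. We now derive the same Lyapunov spectrum from a real scalar potential and a deterministic flux. Let $L\geq3$, and let $S_1$ and $S_2$ be the shifts along and around the tube $\ZM\times\ZM_L$. Consider
$$
H=S_1+S_1^*+t\,(e^{\imath\varphi}S_2+e^{-\imath\varphi}S_2^*)+\lambda\sum_{n,z}w_{n,z}\,|n,z\rangle\langle n,z|\;,\qquad t>0\;.
$$
We assume $|E|+2t<2$, so that all channels are elliptic. Their wave numbers $k_l\in(0,\pi)$ are given by $2\cos k_l=E-2t\cos(2\pi l/L)$. The momentum transfers in forward and in backward scattering form the following subsets of $\RM/2\pi\ZM$:
$$
\Omega_{\rm f}=\{k_l-k_m\}\;,\qquad\Omega_{\rm b}=\{\pm(k_l+k_m)\}\;.
$$
Call $E$ non-resonant if $\Omega_{\rm f}\cap\Omega_{\rm b}=\emptyset$ and the numbers $k_{l+1}-k_l$, $l\in\ZM_L$, are distinct. This excludes only a discrete set of energies. Indeed, the analytic functions $\partial_Ek_l$ belonging to different values of $\cos(2\pi l/L)$ have different branch points and are therefore linearly independent, so none of the excluded relations holds identically.

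The potential depends on a parameter $\epsilon>0$. For each $\epsilon$ it is real, bounded, centered, stationary in $n$ and of finite range of dependence in $n$. Its covariance is $\EE\,w_{n,z}w_{n',z'}=c_\epsilon(n-n')\,\delta_{z,z'}$. With $\hat c(\omega)=\sum_nc(n)e^{\imath n\omega}$, we assume that as $\epsilon\to0$
\begin{equation}
\label{eq-cov}
\epsilon^2c_\epsilon\to c\ \mbox{ in }\ell^1(\ZM)\;,\qquad\hat c=1\ \mbox{ on }\Omega_{\rm f}\;,\qquad\hat c_\epsilon\to1\ \mbox{ on }\Omega_{\rm b}\;.
\end{equation}
So the backscattering is that of the usual Anderson potential, and the forward scattering is stronger by the factor $\epsilon^{-2}$. An example is
$$
w_{n,z}=w'_{n,z}+\epsilon^{-1}\sum_{|m|\leq1/\epsilon}u_m\,w''_{n+m,z}\;,
$$
where all $w'$ and $w''$ are i.i.d., bounded, centered and of unit variance, and $\hat u$ is real, even, smooth, equal to $1$ on $\Omega_{\rm f}$ and to $0$ on $\Omega_{\rm b}$. For small $t$ one can take a bump around $\omega=0$ that is independent of $L$. The second term is then a potential varying slowly along the tube.

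\begin{theo}
\label{theo-tube}
Let $E$ be non-resonant, assume {\rm\eqref{eq-cov}}, and let $\varphi=\mu\lambda^2/\epsilon$ with fixed $\mu\neq0$. Put
$$
\varrho=\frac1L\sum_l\frac1{2\sin k_l}\;,\qquad g=\frac{2\varrho^2}{L+1}\;,\qquad d=\frac{8\mu^2t^2}{(L^2-1)\varrho}\sum_l\frac{\sin^2(2\pi l/L)}{\sin k_l}\;,
$$
and $\vt=\sqrt{d/(g+d)}$. Then the Lyapunov exponents of $H$ at energy $E$ satisfy, for $1\leq j\leq L$,
$$
\lim_{\epsilon\to0}\;\limsup_{\lambda\to0}\;\Big|\,\frac{\gamma_L+\ldots+\gamma_{L-j+1}}{\lambda^2}-\frac g4\big(j^2+\vt\,\partial_\vt\log Z_j(\vt)\big)\Big|=0\;.
$$
\end{theo}

For $j=1$ this is \eqref{eq-tubeintro} with $\sinh^2r=d/g$. The proof combines the normal form of \cite{RS}, an average over the fast rotations as in \cite{SS1,BR}, and the method of perturbed test functions \cite{PSV}.

\medskip

\noindent{\bf Proof.} {\it Step 1: Normal form.} Let $k$ be the real symmetric matrix with eigenvalues $k_l$ such that $2\cos k=E-t(S_2+S_2^*)$. Put $v=2\sin k$ and $J=\imath t(S_2-S_2^*)$. The Schr\"odinger equation reads
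$$
\phi_{n+1}+\phi_{n-1}=(2\cos k-Q_n)\phi_n\;,\qquad Q_n=\lambda\sum_zw_{n,z}|z\rangle\langle z|+\varphi J+\Oo(\varphi^2)\;.
$$
In the coordinates $\phi_n=v^{-1/2}(U+V)$ and $\phi_{n-1}=v^{-1/2}(e^{-\imath k}U+e^{\imath k}V)$, the transfer matrix is $\Rr\,e^{\Pp(Q_n)}$ with
$$
\Rr=\diag(e^{\imath k},e^{-\imath k})\in K\;,\qquad
\Pp(Q)=\imath\begin{pmatrix}\widetilde Q&\widetilde Q\\-\widetilde Q&-\widetilde Q\end{pmatrix},\qquad\widetilde Q=v^{-1/2}Qv^{-1/2}\;.
$$
Since $\ell$ is $K$-invariant, \eqref{eq-Gammadef} can be evaluated along $\Phi_n=e^{\Pp_n}\Phi_{n-1}$, where $\Pp_n=\Rr^{1-n}\Pp(Q_n)\Rr^{n-1}$.

In the complexified Lie algebra, to which $\partial$ is extended linearly, decompose
$$
\Pp(|z\rangle\langle z|)=\sum_\omega\Pp_{z,\omega}\;,\qquad\Rr^{-1}\Pp_{z,\omega}\Rr=e^{\imath\omega}\Pp_{z,\omega}\;.
$$
The element $\Pp_{z,-\omega}$ is the conjugate of $\Pp_{z,\omega}$. It lies in the complexification of $\kk_+$ if $\omega\in\Omega_{\rm f}$, and in that of $\pp_+$ if $\omega\in\Omega_{\rm b}$. The non-oscillating part of $\Pp(J)$ is $\Bb=\diag(\imath v^{-1}J,-\imath v^{-1}J)$. It lies in $\kk_-$ because $\overline J=-J$.

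{\it Step 2: The limit $\lambda\to0$.} Fix $\epsilon$, and let $f$ be the sum of $\ell$ and a smooth function on $\GM_p$. Taylor expansion over a block of $N$ sites gives
$$
f(\Phi_{n+N})-f(\Phi_n)=\Big[\sum_m\partial_{\Pp_m}+\frac12\sum_m\partial_{\Pp_m}^2+\sum_{m<m'}\partial_{\Pp_m}\partial_{\Pp_{m'}}\Big]f(\Phi_n)+\Oo(N^3\lambda^3)\;,
$$
with $n<m,m'\leq n+N$. Let $n_0$ be the range of dependence. Then $\Phi_{n-n_0}$ is independent of the block, and its distance to $\Phi_n$ in $\GM_p$ is $\Oo(\lambda)$. Hence the terms linear in $w$ have mean zero for $m>n+n_0$, and mean $\Oo(\lambda^2)$ for the remaining $n_0$ values of $m$. In the quadratic terms, products of two $w$'s may be replaced by their means at a total cost of $\Oo(N^2\lambda^3)$. Sums of oscillating exponentials are bounded. So the mean increment is
$$
N\lambda^2\,\EE\,(\Ll^\epsilon f)(\Phi_n)+\Oo(\lambda^2+N^3\lambda^3)\;,
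$$
where
$$
\Ll^\epsilon=\frac\mu\epsilon\,\partial_\Bb+\sum_{z,\omega}\Big(\frac{c_\epsilon(0)}2+\sum_{m\geq1}c_\epsilon(m)e^{\imath m\omega}\Big)\partial_{\Pp_{z,-\omega}}\partial_{\Pp_{z,\omega}}\;.
$$
Take $N$ of order $\lambda^{-1/3}$ and sum over the blocks. For any constant $\Gamma$ we obtain
\begin{equation}
\label{eq-weak}
\limsup_{\lambda\to0}\,\big|\,2\lambda^{-2}(\gamma_1+\ldots+\gamma_p)-2\Gamma\,\big|\;\leq\;\sup_{\GM_p}|\Ll^\epsilon f-2\Gamma|\;.
\end{equation}

{\it Step 3: Fast and slow parts.} The real part of the coefficient in $\Ll^\epsilon$ is $\frac12\hat c_\epsilon(\omega)$. Its imaginary part is odd in $\omega$. It therefore contributes commutators, which add up to a first order term in $\kk_+$ commuting with $\diag(S_2,S_2)$. By \eqref{eq-cov},
$$
\Ll^\epsilon=\epsilon^{-2}\Ff_\epsilon+\epsilon^{-1}\mu\,\partial_\Bb+\Ss_\epsilon\;,
$$
where $\Ff_\epsilon$ contains only derivatives along $\kk_+$, and $\Ff_\epsilon$ and $\Ss_\epsilon$ converge coefficientwise to
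$$
\Ff=\partial_\Dd+\frac12\sum_{z,\,\omega\in\Omega_{\rm f}}\partial_{\Pp_{z,-\omega}}\partial_{\Pp_{z,\omega}}\;,\qquad
\Ss=\frac12\sum_{z,\,\omega\in\Omega_{\rm b}}\partial_{\Pp_{z,-\omega}}\partial_{\Pp_{z,\omega}}\;.
$$
The blocks of $\Dd\in\kk_+$ are functions of $S_2$.

Identify the complexification of $\kk_+$ with the $L\times L$ matrices through the upper left block, and use the eigenbasis of $S_2$. Take the Fourier transform in $z$ and recall that the $k_{l+1}-k_l$ are distinct. This shows that the span of the $\Pp_{z,\omega}$ with $\omega\in\Omega_{\rm f}$ contains $v^{-1}$ and all matrix units with indices $(l,l\pm1)$. These generate the full matrix Lie algebra. On a finite-dimensional unitary $K$-module, the hermitian part of $-\Ff$ is a sum of squares, and so it is strictly positive on the orthogonal complement of the invariant vectors. Hence $\Ff$, and $\Ff_\epsilon$ for small $\epsilon$, are invertible on this complement.

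{\it Step 4: The limit $\epsilon\to0$.} Let $\Ll=g\Delta_++d\widetilde\Delta_-$, and let $\Gamma$ be the sum of the $p$ largest exponents of this crossover ensemble. We use polynomials in the entries of the orthogonal projection onto the range of $\Phi$. They are dense in $C^2(\GM_p)$, and those of bounded degree form a finite-dimensional $K$-module. Each $\partial_\Xx$ raises the degree by at most one, and $\partial_\Xx\ell$ is a polynomial. Given $\delta>0$, Proposition~\ref{prop-furst} thus provides a $K$-invariant polynomial $\psi$ such that $f_0=\ell+\psi$ satisfies $|\Ll f_0-2\Gamma|\leq\delta$.

Let $\Pi$ be the average over $K$. The element $\Bb$ lies in the traceless part of $\kk_-$, which is the adjoint representation of SU$(L)$. Therefore $\Pi\,\partial_\Bb f_0=0$, and we can define
$$
f_1=-\mu\,\Ff_\epsilon^{-1}\partial_\Bb f_0\;,\qquad f_2=-\Ff_\epsilon^{-1}(1-\Pi)(\mu\,\partial_\Bb f_1+\Ss_\epsilon f_0)\;.
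$$
These are polynomials of bounded degree that converge as $\epsilon\to0$. Since $\Ff_\epsilon f_0=0$,
\begin{equation}
\label{eq-corrector}
\Ll^\epsilon(f_0+\epsilon f_1+\epsilon^2f_2)\;\to\;\Pi\,\Ss f_0-\mu^2\,\Pi\,\partial_\Bb\Ff^{-1}\partial_\Bb f_0
\end{equation}
uniformly on $\GM_p$. We claim that the limit is $\Ll f_0$.

The operator $\Ss$ has the form $\frac12\sum_i\partial_{\Xx_i}^2$ with $\Xx_i\in\pp_+$ and
$$
\sum_i\|\Xx_i\|^2=2\sum_z\langle z|v^{-1}|z\rangle^2=2L\varrho^2\;.
$$
The real $K$-module $\pp_+$ is irreducible of dimension $L(L+1)$. By Schur's lemma, $\Pi\,\Ss f_0=g\Delta_+f_0$.

For the second term let $\Bb'=\varrho^{-1}\diag(\imath J,-\imath J)$. As $f_0$ is $K$-invariant, $\partial_\Xx\partial_{\Xx'}f_0=-\partial_{[\Xx,\Xx']}f_0$ for $\Xx\in\kk_+$. The element $\Bb'$ commutes with $\Dd$ and $\Rr$. With $\widetilde Q_z=v^{-1/2}|z\rangle\langle z|v^{-1/2}$, translation invariance and $\Tr(v^{-1}J)=0$ give
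$$
-\frac12\sum_z[\widetilde Q_z,[\widetilde Q_z,J]]=-\varrho\,v^{-1}J\;.
$$
Hence $\Ff\,\partial_{\Bb'}f_0=-\partial_\Bb f_0$. Schur's lemma for the adjoint representation now shows that the second term in \eqref{eq-corrector} equals
$$
\mu^2\,\Pi\,\partial_\Bb\partial_{\Bb'}f_0=\frac{2\mu^2\Tr(\Bb^*\Bb')}{L^2-1}\,\widetilde\Delta_-f_0=\frac{4\mu^2\Tr(v^{-1}J^2)}{(L^2-1)\varrho}\,\widetilde\Delta_-f_0=d\,\widetilde\Delta_-f_0\;.
$$
Here we used that the remaining direction $\imath\one$ of $\kk_-$ annihilates $f_0$. This proves the claim.

By \eqref{eq-weak} and \eqref{eq-corrector}, the iterated upper limit of $|2\lambda^{-2}(\gamma_1+\ldots+\gamma_p)-2\Gamma|$ is at most $\delta$, and hence zero. Apply this with $p=L$ and $p=L-j$, and use Theorem~\ref{theo-lyap} with $g_+=g$, $g_-=0$ and $d_-=d$.
\qed

\section*{Appendix: Proof of Lemma~\ref{lem-six}}

Only the following recursions are used. They hold for all $m,n\geq0$:
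\begin{align}
4(m+1)(m+1+L)\,u_{m+1}&=(p+2m)(p+2m+1)\,u_m\;,\label{eq-recu}\\
4(n+1)(n+1-L)\,v_{n+1}&=(p-2n)(p-2n-1)\,v_n\;.\label{eq-recv}
\end{align}
The substitution $(p,L,m,n,u,v)\mapsto(-p,-L,n,m,v,u)$, together with $a\leftrightarrow b$, exchanges the two recursions, preserves $F$ and reverses the sign of $G$. It maps $R_1,R_3,R_5$ to $-R_2,R_4,R_6$. So it suffices to treat $R_1$, $R_3$ and $R_5$. Let $F_{m,n}$ and $G_{m,n}$ denote the coefficients of $\alpha^m\beta^n$, and note that
\begin{equation}
\label{eq-c}
c_{m,n}=(L+m)(p-2n)+n(2L-p)\;.
\end{equation}

For $\nu=0$ or $\nu=2$, the operator $B_{p+\nu}+B$ maps $\sum x_m\alpha^m$ to the series with coefficients
\begin{equation}
\label{eq-coef1}
\tfrac12(p+\nu+2m)(p+\nu+2m+1)\,x_m-2(m+1)(L+\nu+m)\,x_{m+1}\;.
\end{equation}
For $\nu=2$ and $x_m=(m+1)u_{m+1}$ this vanishes by \eqref{eq-recu}. Hence $R_3=0$. For $\nu=0$ and $x_m=F_{m,n}$, by \eqref{eq-recu} and \eqref{eq-c} it equals
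$$
2(m+1)u_{m+1}v_n\big[(L+m+1)c_{m,n}-(L+m)c_{m+1,n}\big]=2(2L-p)(m+1)\,n\,u_{m+1}v_n\;.
$$
This is $-G_{m,n-1}$, so $R_1=0$.

Finally, for $m\geq1$ the coefficient of $\alpha^{m-1}\beta^n$ in $R_5$ is
\begin{equation}
\label{eq-coef5}
\begin{aligned}
&-2(L+m-n-1)\,G_{m-1,n}+4m(n+1)\,F_{m,n+1}\\
&\qquad+(p-2n-1)\,\big(G_{m-1,n-1}+2m\,F_{m,n}\big)\;.
\end{aligned}
\end{equation}
Insert \eqref{eq-FG}, and use \eqref{eq-c} as well as
$$
(2L-p)(L+m-n-1)+c_{m,n+1}=2(L+m)(L-n-1)\;.
$$
Then \eqref{eq-coef5} becomes
$$
2m(L+m)\,u_m\,\big[\,4(n+1)(L-n-1)\,v_{n+1}+(p-2n)(p-2n-1)\,v_n\big]\;,
$$
which vanishes by \eqref{eq-recv}.
\qed

\end{document}
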